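\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bn}{\mathbf{n}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{The dihedral reduction group: all Darboux transformations\\ and the difference systems of a generic orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all rational Darboux transformations of $\mathfrak{sl}_2$ Lax operators with reduction group $\Z_2\times\Z_2$, with no genericity assumption. They are generated by reflections in points of a pencil of conics. For operators of NLS type, an invariant Darboux matrix of degree $d$ is a product of at most $2d$ reflections. This bound is attained, and $d$ reflections suffice for irreducible operators. We construct the Lax-Darboux scheme of a generic orbit, the case omitted by Konstantinou-Rizos, Mikhailov and Xenitidis, and reduce the difference systems of both dihedral cases to a seven point Toda equation.
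\end{abstract}

\section{Introduction}

A Lax-Darboux scheme attaches three kinds of integrable equations to one Lax operator. Its isospectral flows are partial differential equations, its Darboux transformations are differential-difference equations, and the permutability of two such transformations is a partial difference system \cite{AY}. For $\mathfrak{sl}_2$ operators of nonlinear Schr\"odinger (NLS) type with a finite reduction group \cite{Mik}, there are five cases \cite{Bury,BM}:
\begin{itemize}
\item[(i)] the trivial group;
\item[(ii), (iii)] the group $\Z_2$, with poles on a degenerate or on a generic orbit;
\item[(iv), (v)] the group $\Z_2\times\Z_2$, with poles on a degenerate or on a generic orbit.
\end{itemize}
Konstantinou-Rizos, Mikhailov and Xenitidis \cite{KMX} constructed the schemes (i)--(iv). They omitted (v) because of the size of the formulae, and in case (iv) they found scalar equations only for special values of the first integrals. They also posed the problem of describing all Darboux transformations of a given Lax operator.

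In this paper we settle these three points for the dihedral group.
\begin{itemize}
\item We describe all rational Darboux transformations of every $\Z_2\times\Z_2$ invariant $\mathfrak{sl}_2$ operator with fixed poles, whatever their number and order (Theorem \ref{th1}). In cases (iv) and (v) we find the sharp bound on the number of elementary factors. The usual assumption that the Darboux matrix is itself invariant is shown to lose no transformations (Lemma \ref{norm}).
\item We construct the scheme (v) in closed form (Section \ref{gen} and Theorem \ref{th2}).
\item We derive a scalar equation in cases (iv) and (v) for all non-special values of the first integrals (Theorem \ref{th3}).
\end{itemize}

Factorisation of Darboux transformations is known for the Schr\"odinger operator \cite{Ath}. It has been studied for the NLS operator in \cite{AY,MS}, and for quadratic Darboux matrices of derivative NLS type in \cite{PW}. Particular Darboux matrices with dihedral and tetrahedral symmetry in higher rank were found in \cite{MPW,BMX}. Generators of rational loop groups are the subject of \cite{Uhl,DFG}, from which we take the idea of removing the zeros of the determinant one at a time. The idea of inserting auxiliary factors when this fails is used for polynomials over Clifford algebras in \cite{LSS,LSS2}. Here every factor must also be a Darboux matrix between invariant operators, and we count the factors. Several equations that occur in the scheme (v) are known in other contexts, and we identify them as they appear.

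Section \ref{scheme} introduces the operators and the reflections, and Section \ref{fact} contains the factorisation theorem. Sections \ref{gen} and \ref{deg} deal with the generic and the degenerate orbit.

\section{Lax-Darboux scheme}\label{scheme}

Let $K$ be the field of meromorphic functions of $x$ on a simply connected domain $\Omega\subset\C$. We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices and put $\sigma_0=1$. The dot product is bilinear, and $\propto$ means equality up to a non-zero scalar factor. A matrix $F$ over $K(\lambda)$ is \emph{invariant} if
$$F(\lambda)=\sigma_3F(-\lambda)\sigma_3=\sigma_1F(\lambda^{-1})\sigma_1 .$$
Polynomials in $\lambda$ are regarded as binary forms, so $\lambda=\infty$ is treated like any other point. A matrix or column of forms of equal degree is \emph{primitive} if its entries are coprime.

We use quadratic forms $Y_1,Y_2,Y_3$, quartic forms $s,t$ and diagonal matrices $A,B$. In case (iv) they are
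$$Y=(\lambda^2-1,\ \lambda^2+1,\ \lambda),\quad s=\lambda^4+1,\quad t=\lambda^2,\quad A=\diag(1,1,0),\quad B=\diag(2,-2,-1).$$
In case (v), with $\mu\neq0$ and $\mu^4\ne1$, they are
\begin{gather*}
Y=\Big(\frac{\lambda^2-1}{\mu-\mu^{-1}},\ \frac{\lambda^2+1}{\mu+\mu^{-1}},\ \lambda\Big),\qquad s=\lambda^2,\qquad t=(\lambda^2-\mu^2)(\lambda^2-\mu^{-2}),\\
A=1,\qquad B=-\diag\big((\mu-\mu^{-1})^{-2},\ (\mu+\mu^{-1})^{-2},\ 0\big).
\end{gather*}
In both cases $Q:=\diag(Y_1^2,Y_2^2,Y_3^2)=sA-tB$, and the fibres of $z=s/t$ are the orbits of the group. Put $\ell_\alpha=s-\alpha t$ and $\ell_\infty=t$. We call $\alpha$ \emph{special} if $\ell_\alpha$ is a constant multiple of some $Y_j^2$. For any other $\alpha$, the form $\ell_\alpha$ has four simple zeros, and no $Y_j$ vanishes at them.

For $a,S\in K^3$ define
$$R(a)=\sum_j a_jY_j\sigma_j,\qquad X(S)=S_1Y_2Y_3\sigma_1+S_2Y_1Y_3\sigma_2+S_3Y_1Y_2\sigma_3,\qquad \omega=Y_1Y_2Y_3 .$$
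The multiplication table of the Pauli matrices gives
\begin{align}
R(a)R(b)&=a\cdot Qb+iX(a\times b),\qquad X(S)X(S')=S\cdot\adj(Q)S'+iX\big(Q(S\times S')\big),\label{RR}\\
X(S)R(a)&=(S\cdot a)\,\omega+iR(S\times Qa),\qquad R(a)X(S)=(S\cdot a)\,\omega-iR(S\times Qa).\label{XR}
\end{align}

On forms of degree $2d$ let $\iota_3f=f(-\lambda)$, $\iota_1f=\lambda^{2d}f(\lambda^{-1})$ and $\iota_2=(-1)^d\iota_1\iota_3$. Thus $\iota_j$ changes the sign of $Y_j$ and fixes the other two. Let $\cC_d$ be the space of $2\times2$ matrices $M$ of forms of degree $2d$ over $K$ such that
\begin{equation}\label{cov}
\iota_jM=(-1)^d\sigma_jM\sigma_j,\qquad j=1,2,3.
\end{equation}
Then $\cC_0=K$, $\cC_1=\{R(a)\}$, $\cC_2=\{X(S)\}\oplus Ks\oplus Kt$ and $\cC_d\,\cC_e\subset\cC_{d+e}$. If $M\in\cC_d$, then $\det M$ is a form of degree $d$ in $s,t$. By (\ref{cov}), divisibility of $M$ by $\ell_\alpha$ can be tested at a single zero of $\ell_\alpha$, and the quotient lies in $\cC_{d-2}$.

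\begin{itemize}
\item An \emph{invariant Lax operator} is $\cL=D_x+U$ with $U=X/T$. Here $T$ is a non-zero form of some degree $l$ in $s,t$ with constant coefficients, and $X\in\cC_{2l}$ is traceless. Every invariant traceless $U$ with fixed poles can be written in this way. The operator is of \emph{NLS type} if
\begin{equation}\label{L}
\cL=D_x+\frac{X(S)}{t},\qquad S\cdot\adj(A)S=1 .
\end{equation}

\item A \emph{Darboux matrix} $M:\cL\to\widetilde\cL$ is an element of $GL_2(K(\lambda))$ such that
\begin{equation}\label{DT}
M_x+\widetilde UM-MU=\varphi M
\end{equation}
for some scalar $\varphi\in K(\lambda)$. The term $\varphi M$ allows us to ignore scalar factors. Products and inverses of Darboux matrices are Darboux matrices. The matrices $\sigma_j$ give \emph{point symmetries}.

\item Put $Q_\alpha(a,b)=a\cdot(\alpha A-B)b$ and $Q_\infty(a,b)=a\cdot Ab$. The conics $Q_\alpha(a,a)=0$ form a pencil with four \emph{base points} $(\pm\nu_1:\pm\nu_2:\nu_3)$, where $\nu_1\nu_2\nu_3\neq0$. A \emph{reflection with parameter $\alpha$} is a matrix $R(a)$, where $a\in K^3$ lies on the conic $Q_\alpha$ and is neither a base point nor a coordinate point. It is primitive, and $R(a)^2=\varepsilon\ell_\alpha$ with $\varepsilon\in K^*$.
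\end{itemize}
For a base point $\nu$, the matrix $R(\nu)$ is primitive and nilpotent. It is therefore the product of a primitive column $v_\nu$ and a primitive row, both of degree one, and $v_\nu$ spans both its image and its kernel.

\begin{lemma}\label{norm}
Let $M:\cL\to\widetilde\cL$ be a primitive Darboux matrix between invariant operators.
\begin{enumerate}
\item[(a)] We have $\varphi\in K$, and $\det M$ is an element of $K$ times a form with constant coefficients.
\item[(b)] We have $M=ZC$, where $Z:\cL\to\widetilde\cL$ is an invariant Darboux matrix and $C$ commutes with $\cL$.
\item[(c)] If $M$ is proportional to an invariant matrix, then $\sigma_jM\in\cC_d$ for some $j$ and $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $M$ is primitive, $\varphi$ can have poles only at the fixed poles of $U$ and $\widetilde U$. But $2\varphi=(\det M)_x/\det M$ has no pole at a point independent of $x$. Hence $\varphi\in K$, and the ratios of the coefficients of $\det M$ are constant.

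(b) The functions $f_0=1$ and $f_j=\omega/(tY_j)$ transform by the four characters of the group. Hence $M=\sum f_jZ_j$ with invariant $Z_j$. By (a), equation (\ref{DT}) is invariant, so every $Z_j$ satisfies it. The polynomial $\det\sum c_jZ_j$ in $c_0,\dots,c_3$ is not zero. So some constants $c_j$ give an invertible $Z=\sum c_jZ_j$, and $C=Z^{-1}M$ commutes with $\cL$.

(c) Define $\iota_1,\iota_3$ in the same way on forms of any degree. Primitivity gives $\iota_jM=\pm\sigma_jM\sigma_j$ for $j=1,3$. On forms of odd degree $\iota_1$ and $\iota_3$ anticommute, whereas the two conjugations commute. So the degree is even. Left multiplication by $\sigma_1$ or $\sigma_3$ changes either sign at will.
\end{proof}

By (a), one can locally rescale $M$ so that $\varphi=0$, as in \cite{KMX}. By (b) and (c), it remains to describe the primitive Darboux matrices $M\in\cC_d$. We call $d$ the \emph{degree} of $M$. Its \emph{roots} are the $d$ constants $\alpha\in\C\cup\{\infty\}$ for which $\ell_\alpha$ divides $\det M$, counted with multiplicity.

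\begin{lemma}\label{chainlem}
A reflection $R(a)$ is a Darboux matrix from $D_x+X(S)/t$ to $D_x+X(\widetilde S)/t$ if and only if there are $\kappa,\varphi\in K$ such that
\begin{equation}\label{chain}
\widetilde S+S=\kappa Aa,\qquad \kappa\,a\cdot Aa=2\,S\cdot a,\qquad a_x=\varphi a+i\kappa\,Aa\times Ba .
\end{equation}
If the first operator is of NLS type, so is the second.
\end{lemma}

\begin{proof}
Multiply (\ref{DT}) by $t$ and use (\ref{XR}). The scalar part is $(\widetilde S-S)\cdot a=0$. The coefficients of $s$ and $t$ in the traceless part are $(\widetilde S+S)\times Aa=0$ and $a_x-i(\widetilde S+S)\times Ba=\varphi a$. Since $Aa\neq0$, these equations are equivalent to (\ref{chain}). Finally,
$$\widetilde S\cdot\adj(A)\widetilde S-S\cdot\adj(A)S=\kappa\det A\,(\kappa\,a\cdot Aa-2S\cdot a)=0.\qedhere$$
\end{proof}

System (\ref{chain}) is the dressing chain. For finite $\alpha$ it is an ordinary differential equation for a point $a$ of the conic, together with a formula for $\widetilde S$. For $\alpha=\infty$, the point $a$ is one of the two intersections of the conic with the line $S\cdot a=0$, and the last equation determines $\kappa$.

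\section{Factorisation of Darboux matrices}\label{fact}

A line in $K(\lambda)^2$ is spanned by a primitive column $v$, whose degree we call the degree of the line. The line is \emph{$\cL$-stable} if $\cL v\in K(\lambda)v$. It is \emph{equivariant} if $v(-\lambda)\propto\sigma_3v(\lambda)$ and $v(\lambda^{-1})\propto\sigma_1v(\lambda)$. Let $r(\cL)$ be the minimum of $\lfloor\frac12\deg v\rfloor$ over the $\cL$-stable equivariant lines. If there are none, we put $r(\cL)=\infty$ and call $\cL$ \emph{irreducible}.

\begin{theorem}\label{th1}
Let $\cL$ and $\widetilde\cL$ be invariant operators with the same denominator $T$, and let the coefficients of $\cL$ be holomorphic in $\Omega$. Let $M\in\cC_d$ be a primitive Darboux matrix from $\cL$ to $\widetilde\cL$. Then there are invariant operators $\cL=\cL_0,\cL_1,\dots,\cL_N=\widetilde\cL$ with denominator $T$, and reflections $R(a_j):\cL_{j-1}\to\cL_j$, such that
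$$M\propto R(a_N)\cdots R(a_1),\qquad d\le N\le3d .$$
If $\cL$ is of NLS type, then so are all $\cL_j$, and the following statements hold.
\begin{enumerate}
\item[(a)] One can take $N\le d+2\max\big(0,\big\lfloor\tfrac12(d-r(\widetilde\cL))\big\rfloor\big)\le2d$.
\item[(b)] Suppose that $r(\widetilde\cL)\ge d-1$, for instance that $\cL$ is irreducible. For each ordering of the roots of $M$ there is a factorisation with $N=d$ whose parameters occur in that order. Its factors are unique up to scalars.
\item[(c)] For each even $d$, in both cases (iv) and (v), there is a Darboux matrix of degree $d$ which is not proportional to any product of point symmetries and fewer than $2d$ reflections.
\end{enumerate}
\end{theorem}

The holomorphy assumption always holds after shrinking $\Omega$. Together with Lemma \ref{norm}, the theorem shows that two invariant operators are related by a rational Darboux matrix, invariant or not, exactly when they are related by a chain of reflections and a point symmetry.

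\subsection{Removal of a root}

Define
$$\pi_b^\alpha(a)=Q_\alpha(b,b)\,a-2Q_\alpha(a,b)\,b .$$
If $a$ lies on the conic $Q_\alpha$ and $b$ does not, this is the second intersection of the conic with the line $ab$. Projectively, $\pi_b^\alpha$ is an involution.

\begin{lemma}\label{ker}
Let $\ell=\ell_\alpha$. Suppose that $M\in\cC_d$ does not vanish at the zeros of $\ell$, and that $\ell$ divides $\det M$.
\begin{enumerate}
\item[(a)] There is a non-zero $a\in K^3$, unique up to a factor, with $MR(a)\equiv0\pmod\ell$. We call it the \emph{kernel vector} of $M$ at $\alpha$. It lies on the conic $Q_\alpha$ and is not a coordinate point.
\item[(b)] Modulo $\ell$, the conditions $MZ\equiv0$ and $R(a)Z\equiv0$ on a matrix $Z$ are equivalent.
\item[(c)] If $R(b)$ is a reflection with parameter $\beta\ne\alpha$, the kernel vector of $MR(b)$ at $\alpha$ is $\pi_b^\alpha(a)$.
\end{enumerate}
\end{lemma}

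\begin{proof}
We work at a zero $\lambda_0$ of $\ell$, where $M$ has rank one. If $\alpha$ is not special, then $R(a)(\lambda_0)$ is an arbitrary traceless matrix. Up to a factor, exactly one such matrix has image $\ker M(\lambda_0)$.

Now let $\ell\propto Y_j^2$. Take $\epsilon=Y_j/Y_k$, with $k\neq j$, as local coordinate, and write
$$M/Y_k^d=M_0+\epsilon M_1+O(\epsilon^2),\qquad R(a)/Y_k=R_0+\epsilon a_j\sigma_j+O(\epsilon^2).$$
Use an eigenbasis of $\sigma_j$. By (\ref{cov}), one of $M_0,M_1$ is diagonal and the other is off-diagonal. The matrix $R_0$ is an arbitrary off-diagonal matrix, parametrised by the two remaining components of $a$. Since $M_0$ has rank one, it has a single non-zero entry. The equation $M_0R_0=0$ therefore fixes $R_0$ up to a factor, and $M_1R_0$ is then a multiple of $M_0$. So the equation $M_1R_0+a_jM_0\sigma_j=0$ determines $a_j$ from $R_0$. This proves existence and uniqueness, with $R(a)(\lambda_0)\neq0$.

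In either case, over the local ring at $\lambda_0$ modulo $\ell$, the matrix $M$ has a unit entry and zero determinant. Its kernel is thus free of rank one. The columns of $R(a)$ lie in this kernel and one of them has a unit entry, so they span it. Hence $R(a)^2=-\det R(a)\equiv0$, and $\ker R(a)=\operatorname{im}R(a)=\ker M$. This gives (b) and shows that $a$ lies on the conic. A coordinate point of the conic would have $R(a)(\lambda_0)=0$, so (a) is proved.

For (c), formula (\ref{RR}) gives
$$R(b)R(a)R(b)=2(a\cdot Qb)R(b)-(b\cdot Qb)R(a)\equiv-\ell'R\big(\pi_b^\alpha(a)\big)\pmod\ell ,$$
where $\ell'=t$ for finite $\alpha$ and $\ell'=s$ for $\alpha=\infty$. The left side is annihilated by $MR(b)$ modulo $\ell$, and $\ell'$ is a unit at $\lambda_0$.
\end{proof}

\begin{lemma}\label{peel}
Let $\cL=D_x+X/T$ be invariant, and consider the condition
\begin{equation}\label{star}
R(a)\big(TR(a_x)+XR(a)\big)\equiv0\pmod{\ell_\alpha}.
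\end{equation}
\begin{enumerate}
\item[(a)] A reflection with parameter $\alpha$ that satisfies (\ref{star}) is a Darboux matrix from $\cL$ to an invariant operator $\cL'$ with denominator $T$.
\item[(b)] Let $M\in\cC_d$ be a primitive Darboux matrix from $\cL$ to an operator $\widetilde\cL$ with denominator $T$. Its kernel vector $a$ at a root $\alpha$ satisfies (\ref{star}). If $a$ is not a base point, then $M\propto M'R(a)$, where $M'\in\cC_{d-1}$ is a primitive Darboux matrix from $\cL'$ to $\widetilde\cL$ with the remaining roots.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $R(a)^2=\varepsilon\ell_\alpha$, and write the left side of (\ref{star}) as $\varepsilon\ell_\alpha X'$ with $X'\in\cC_{2l}$. Then $R(a)^{-1}\cL R(a)=D_x+X'/T$ and $\tr X'=T\varepsilon_x/\varepsilon$. Removing the trace gives $\cL'$, and $R(a)^{-1}\propto R(a)$.

(b) Equation (\ref{DT}) gives
$$M\big(TR(a_x)+XR(a)\big)=T\big(MR(a)\big)_x+(\widetilde X-\varphi T)MR(a)\equiv0\pmod{\ell_\alpha},$$
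so (\ref{star}) follows from Lemma \ref{ker}(b). If $a$ is not a base point, put $M'=MR(a)/\ell_\alpha$. Then $M'R(a)=\varepsilon M$, so $M'$ is primitive and has the stated roots.
\end{proof}

Suppose that $\alpha$ is not special and that $T\neq0$ at a zero $\lambda_0$ of $\ell_\alpha$. Then (\ref{star}) says that the line $\ker R(a)(\lambda_0)\subset K^2$ is stable under $\cL(\lambda_0)$.

The only obstacle to removing a root is thus a base point. To avoid it we use the following property of $\cL$:
\begin{center}
(P)\quad for all but finitely many $\lambda_0$, the operator $\cL(\lambda_0)$ has infinitely many stable lines in $K^2$.
\end{center}
It holds if $\cL$ has holomorphic coefficients, and Darboux transformations preserve it.

\begin{lemma}\label{detour}
In Lemma \ref{peel}(b), let the kernel vector be a base point $\nu$, and let $\cL$ satisfy (P). Then
$$M\propto R(\tilde b)M^\flat R(b),$$
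where $R(b):\cL\to\cL^\flat$ and $R(\tilde b):\widetilde\cL\to\widetilde\cL^\flat$ are reflections, and $M^\flat\in\cC_d$ is a primitive Darboux matrix from $\cL^\flat$ to $\widetilde\cL^\flat$. It has the same roots as $M$, and its kernel vector at $\alpha$ is not a base point. If $\cL$ is of NLS type, then $r(\widetilde\cL)\le d-2$, and one can arrange that $r(\widetilde\cL^\flat)=r(\widetilde\cL)+1$.
\end{lemma}

\begin{proof}
Choose $\lambda_1$ as in (P), with $T(\lambda_1)\neq0$, such that $\beta=z(\lambda_1)$ is neither special nor a root of $M$. For a stable line $\psi$ of $\cL(\lambda_1)$, let $b$ and $\tilde b$ be the points of $Q_\beta$ for which $R(b)$ and $R(\tilde b)$ have kernels $\psi$ and $M\psi$ at $\lambda_1$. Distinct $\psi$ give distinct $b$ and distinct $\tilde b$. The conic $Q_\beta$ is smooth. After excluding finitely many $\psi$, we may therefore assume that $b$ and $\tilde b$ are not base points, and that the line $b\nu$ contains no other base point and is not tangent to $Q_\alpha$ at $\nu$.

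By Lemma \ref{peel}(a), both reflections are Darboux matrices. The product $R(\tilde b)MR(b)$ vanishes at $\lambda_1$, so $M^\flat=R(\tilde b)MR(b)/\ell_\beta$ lies in $\cC_d$. It has the same roots as $M$. It is invertible at the zeros of $\ell_\beta$ and non-zero elsewhere, so it is primitive. By Lemma \ref{ker}(c), its kernel vector at $\alpha$ is $\pi_b^\alpha(\nu)$, which is not a base point.

Let $\cL$ be of NLS type. By (\ref{XR}), condition (\ref{star}) for the constant vector $a=\nu$ says that $\ell_\alpha$ divides $(S\cdot\nu)\,\omega R(\nu)$. Since $R(\nu)$ is primitive and $\ell_\alpha$ does not divide $\omega$, we get $S\cdot\nu=0$. Then $X(S)$ anticommutes with $R(\nu)$, so the equivariant line $v_\nu$ is $\cL$-stable. Hence $Mv_\nu$ spans an $\widetilde\cL$-stable equivariant line. This column has degree $2d+1$ and is divisible by $\ell_\alpha$. The line thus has degree at most $2d-3$, and $r(\widetilde\cL)\le d-2$.

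Next we show that $\cL$, and hence $\widetilde\cL$, has at most two stable lines. Let $\cL v=\chi v$ with $v$ primitive. Then $t\chi$ is a quartic form. At a fixed zero of $t$ it is an eigenvalue of $X(S)$, so it equals $\pm s\ne0$ by (\ref{RR}) and (\ref{L}). For two distinct stable lines, $\chi+\chi'=\det(v,v')_x/\det(v,v')$ has no pole there. The two signs are therefore opposite, and a third line cannot exist.

We may thus also assume that $M\psi$ differs from $v(\lambda_1)$ for every $\widetilde\cL$-stable equivariant line $v$. Then each $R(\tilde b)v$ is primitive of degree $\deg v+2$. These columns give all the $\widetilde\cL^\flat$-stable equivariant lines, so $r$ increases by one.
\end{proof}

\subsection{Proof of the factorisation and of the upper bounds}

We use induction on $d$. For $d=0$, the matrix $M$ is scalar and $\cL=\widetilde\cL$. For $d>0$, choose any root. If its kernel vector is not a base point, remove the root by Lemma \ref{peel}, at the cost of one reflection. Otherwise apply Lemma \ref{detour} first, at a total cost of three reflections. This gives $N\le3d$. A product of $N$ reflections lies in $\cC_N$, so $N\ge d$.

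Let $\cL$ be of NLS type. By Lemma \ref{chainlem}, all the operators in the chain are of NLS type. Consider the quantity $d-r(\widetilde\cL)$ for the current matrix and its current target. A step of the first kind lowers it by one. A step of the second kind is needed only if it is at least two, and lowers it by two. This proves (a), and the existence in (b). Irreducibility is preserved by $M$, so it may be tested on $\cL$.

If $N=d$ and $R(a_1)$ has parameter $\alpha$, then $\ell_\alpha$ divides $MR(a_1)$. So $a_1$ is the kernel vector at $\alpha$, and uniqueness follows by induction. \qed

\subsection{Sharpness of the bound}

We prove (c) for $d=2k$. Let $\nu$ be a base point, and let $\nu',\nu''$ be obtained from it by changing the sign of $\nu_1$ and of $\nu_2$, respectively. Let $J,J',J''$ be the corresponding nilpotent matrices, with kernels $v,v',v''$. By (\ref{RR}),
$$E=JJ'+J'J,\qquad E'=JJ''+J''J,\qquad J'J''+J''J'$$
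are non-zero constant multiples of $Y_1^2$, $Y_2^2$ and $Y_3^2$. Fix a finite non-special $\alpha$ and a zero $\lambda_0$ of $\ell=\ell_\alpha$. The columns $v,v',v''$ are pairwise independent at $\lambda_0$.

Let $\cL$ be the operator (\ref{L}) with constant $S$ for which $X(S)$ is the multiple of $JJ'-J'J$ satisfying
$$Uv=\chi v,\qquad Uv'=-\chi v',\qquad \chi=Y_1^2/t=z-B_1 .$$
We look for a Darboux matrix of the form
$$M=\ell^k+J(gJ'+hJ'')\in\cC_{2k},$$
with forms $g,h$ of degree $k-1$ in $s,t$. We divide by powers of $t$, so that $\ell,g,h,E,E'$ become polynomials in $z$.

Let $h_0$ be the Taylor polynomial of degree $k-1$ of $e^{-2\chi x}$ at $z=\alpha$. Define $\rho\in K^*$ by the equation $\rho\,(\ell^k-h_0E')=\ell^k$ at $z=B_1$. The bracket is not identically zero, because $h_0$ is a polynomial in $x$ times the non-constant exponential $e^{-2(\alpha-B_1)x}$. Put $h=\rho h_0$. By the choice of $\rho$, the equation $gE+hE'=(\rho-1)\ell^k$ determines a polynomial $g$ of degree less than $k$. We obtain
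\begin{equation}\label{tri}
Mv=\rho\ell^kv,\qquad Mv'=\ell^kv'+h\theta v,
\end{equation}
where $\theta$ is defined by $JJ''v'=\theta v$. The function $\theta$ is independent of $x$, and $\theta(\lambda_0)\ne0$. So $\det M=\rho\ell^{2k}$, and $M$ is primitive.

Let $\cO=K[[\lambda-\lambda_0]]$. The column
$$\psi=e^{-\chi x}v-\theta^{-1}\ell^ke^{\chi x}v'\in\cO^2$$
satisfies $\cL\psi=0$. By (\ref{tri}) it also satisfies $M\psi\equiv0\pmod{\ell^{2k}}$. Comparing indices in $\cO^2$, we find
$$\adj(M)\cO^2=\cO\psi+\ell^{2k}\cO^2 .$$
Since $(MU-M_x)\psi=-(M\psi)_x\equiv0\pmod{\ell^{2k}}$, the invariant matrix $(MU-M_x)M^{-1}$ is regular at the zeros of $\ell$. Its trace is $-\rho_x/\rho$, and its traceless part has the form $X(\widetilde S)/t$. Hence $M$ is a Darboux matrix of degree $2k$.

Put $\Lambda=\cO v+\ell^k\cO^2=\cO\psi+\ell^k\cO^2$. We claim that if $F$ is a product of point symmetries and $j$ reflections, and $F^{-1}\cO^2$ is homothetic to $\Lambda$, then $j\ge2k$.

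Indeed, let $\widehat F$ be the primitive matrix proportional to $F$. Its entries have degree at most $2j$. The homothetic lattices $\adj(\widehat F)\cO^2$ and $\Lambda$ lie in $\cO^2$ but not in $\ell\cO^2$, so they coincide. Thus $\det\widehat F$ has order $k$ at $\lambda_0$, and $\widehat Fv\in\ell^k\cO^2$. By equivariance, the non-zero column $\widehat Fv$ is divisible by the form $\ell^k$. Therefore $2j+1\ge4k$, which proves the claim.

Now let $M\propto\sigma R(a_N)\cdots R(a_1)$, where all point symmetries have been moved to the left and collected in $\sigma$. Put $F_j=R(a_j)\cdots R(a_1)$. The homothety classes of $\cO$-lattices of rank two are the vertices of a tree, in which two classes are adjacent if they have nested representatives of index $\ell$ \cite[Ch.~II, \S1]{Serre}. The determinant of a reflection has at most a simple zero at $\lambda_0$. Hence the classes of $F_j^{-1}\cO^2$ form a walk from $\cO^2$ to $\cO\psi+\ell^{2k}\cO^2$.

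This walk must pass through every vertex $\cO\psi+\ell^i\cO^2$, $0\le i\le 2k$, of the geodesic. So $F_j^{-1}\cO^2$ is homothetic to $\Lambda$ for some $j$, and $j\ge2k$ by the claim. By (\ref{tri}) we have $M\Lambda=\ell^k\Lambda$. The claim therefore applies also to $F_jM^{-1}\propto R(a_{j+1})\cdots R(a_N)\sigma$, and gives $N-j\ge2k$. Thus $N\ge4k=2d$. \qed

\section{Dihedral reduction group: Generic orbit}\label{gen}

In case (v) we have $A=1$ and $S\cdot S=1$. The operator (\ref{L}) has simple poles at $\pm\mu^{\pm1}$, and its residue at $\mu$ is proportional to $S\cdot\sigma$. Take $V=X(zS+W)/t$. By (\ref{RR}), the condition $[D_\tau+V,\cL]=0$ is equivalent to
$$S_x=2i\,W\times S,\qquad S_\tau=W_x+BS_x .$$
These equations and $S\cdot S=1$ are satisfied by $W=-\frac i2S\times S_x-\frac12(S\cdot BS)S$, provided that
\begin{equation}\label{pde}
S_\tau=-\tfrac i2\,S\times S_{xx}+BS_x-\tfrac12\big((S\cdot BS)S\big)_x .
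\end{equation}
This anisotropic deformation of the Heisenberg magnet is not new, cf.\ \cite{Skr,Bury}. The potentials $p,q$ are introduced by
$$S=\frac{\bn(p,q)}{p-q},\qquad \bn(p,q)=\big(1-pq,\ -i(1+pq),\ p+q\big),\qquad \bn(q):=\bn(q,q).$$
Then $(p,1)^T$ and $(q,1)^T$ are eigenvectors of $S\cdot\sigma$ with eigenvalues $1$ and $-1$.

By Theorem \ref{th1}, the first two transformations below and the point symmetries generate all Darboux transformations. The third is the counterpart of those used in \cite{KMX}.

\begin{enumerate}
\item \emph{Reflections with a finite parameter.} We normalise $a\cdot a=1$. Then (\ref{chain}) becomes
\begin{equation}\label{top}
\widetilde S=2(S\cdot a)\,a-S,\qquad a_x=2i\,(S\cdot a)\ a\times Ba,
\end{equation}
with first integral $\alpha=a\cdot Ba$. Thus $a$ moves as an Euler top with a rescaled time.

\item \emph{Reflections with parameter $\infty$.} Here $a=\bn(q)$, or $a=\bn(p)$ for the inverse transformation. Since $S=\bn(q)/(p-q)+\frac12\bn'(q)$, the first equation of (\ref{chain}) gives
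$$\widetilde p=q,\qquad \kappa=\frac1{p-q}+\frac1{q-\widetilde q}.$$
Take the dot product of the last equation with $\bn'(q)$, and use $\bn'\cdot\bn=0$, $\bn'\cdot\bn'=4$ and $\bn'\times\bn=2i\bn$. With $q_{-1}=p$ and $q_1=\widetilde q$ we obtain
\begin{equation}\label{V3}
q_x=\frac{H(q)}2\Big(\frac1{q_1-q}+\frac1{q-q_{-1}}\Big),\qquad H(q)=\bn(q)\cdot B\bn(q).
\end{equation}
This is the Volterra type equation (V3) in Yamilov's list \cite{Yam}.

\item \emph{The product $R(a)R(\bn(q))$.} Denote the new potentials by $p_{10},q_{10}$, so that $\bn(p_{10})\propto\pi_a^\infty(\bn(q))$. The vector $a\times\bn(q)$ is orthogonal to $\bn(q)$ and $\bn(p_{10})$, and the product annihilates $(q,1)^T$ at $\lambda=\mu$. By (\ref{RR}), it is therefore proportional to
\begin{equation}\label{M2}
M(q,p_{10},f)=\delta s+ft+X(\bn),\qquad \delta=p_{10}-q,\quad \bn=\bn(p_{10},q),
\end{equation}
for some function $f$. Put $\Delta=S_{10}-S$ and substitute (\ref{M2}) into (\ref{DT}). The leading terms give the identity $\delta\Delta+i(S_{10}+S)\times\bn=0$, and the remaining ones give the dressing chain
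$$\bn_x=\varphi\bn-(f+\delta B)\Delta,\qquad f_x=\varphi f-\bn\cdot\adj(B)\Delta .$$
These four equations determine $\varphi$ and the derivatives of $q$, $p_{10}$ and $f$. The finite root of $\det M$ is the first integral
$$\alpha=\frac{\bn\cdot\adj(B)\bn-f^2}{2f\delta+\delta^2\tr B-\bn\cdot B\bn}.$$
\end{enumerate}

\noindent{\bf Remark.} For non-special $\alpha$, transformation (\ref{top}) maps solutions of (\ref{pde}) to solutions, if the line $\ker R(a)(\lambda_0)$ is also chosen stable under $D_\tau+V(\lambda_0)$. Indeed, Lemma \ref{peel}(a) then applies to $D_\tau+V$. Expansion at $\lambda=\mu$ gives $\widetilde V=X(z\widetilde S+\widetilde W)/t$ with $\widetilde W=2(W\cdot a)a-W+i\,a_x\times a$. By (\ref{top}) we have $\widetilde S\cdot\widetilde W=-\frac12\widetilde S\cdot B\widetilde S$, and the zero curvature condition fixes the other components of $\widetilde W$.

\subsection{Derivation of discrete systems}

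The rest of this section applies to both (iv) and (v). Let $R(a):\cL\to\cL_{10}$ and $R(b):\cL\to\cL_{01}$ be reflections with parameters $\alpha\ne\beta$, and suppose that the line $ab$ contains no base point. Put
\begin{equation}\label{FI}
\tilde a=\pi_b^\alpha(a),\qquad \tilde b=\pi_a^\beta(b).
\end{equation}
By Lemma \ref{ker}(c), the Darboux matrix $R(a)R(b):\cL_{01}\to\cL_{10}$ has kernel vector $\tilde a$ at $\alpha$, and its inverse has kernel vector $\tilde b$ at $\beta$. Lemma \ref{peel} now gives $R(a)R(b)\propto R(\tilde b)R(\tilde a)$, or
$$R(\tilde a)R(b)\propto R(\tilde b)R(a).$$
It also shows that $R(\tilde a)$ and $R(\tilde b)$ map $\cL_{01}$ and $\cL_{10}$ to one operator $\cL_{11}$. This is Bianchi permutability.

The four points $a,\tilde a,b,\tilde b$ are the intersections of a line with two conics of the pencil. So (\ref{FI}) is the Yang--Baxter map $F_{\rm I}$ of Adler, Bobenko and Suris \cite{ABS}. By the uniqueness in Theorem \ref{th1}(b), all the factorisations described there are obtained from one another by exchanges (\ref{FI}).

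To obtain a system of NLS type, consider the Darboux pair
\begin{equation}\label{pair}
\Psi_{10}=R(a)R(c)\Psi,\qquad \Psi_{01}=R(b)R(c)\Psi ,
\end{equation}
where $a,b,c$ lie on the conics with parameters $\alpha(n),\beta(m),\infty$. We assume that these three values are always distinct. In case (v) we take $c=\bn(q)$, and the two matrices are $M(q,p_{10},f)$ and $M(q,p_{01},g)$. We call a solution \emph{generic} if no line along which an exchange (\ref{FI}) is made contains a base point.

\begin{theorem}\label{th2}
For generic data, the compatibility condition of (\ref{pair}), up to a scalar factor, is equivalent to the birational system
\begin{equation}\label{sys}
b\propto\pi_a^\beta\,\pi_{c_{10}}^\beta(b_{10}),\qquad
a_{01}\propto\pi_{b_{10}}^\alpha\,\pi_{c_{10}}^\alpha(a),\qquad
c_{01}\propto\pi_b^\infty\,\pi_a^\infty(c_{10}).
\end{equation}
This system is consistent in any number of lattice directions with distinct parameters, and the dressing chain defines a symmetry of it.
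\end{theorem}

\begin{proof}
After cancelling $R(c)$, the compatibility condition is
$$R(a_{01})R(c_{01})R(b)\propto R(b_{10})R(c_{10})R(a).$$
Three exchanges (\ref{FI}) bring the right side to this order of parameters. The result is unique by Lemma \ref{ker}(a). To compute it, compare the kernel vectors of the two sides at $\beta$ and at $\infty$, and those of their inverses at $\alpha$. By Lemma \ref{ker}(c), this gives (\ref{sys}). The inverse map is obtained by interchanging the two directions.

With more directions, consider the product along a path across an elementary cube. After the common first factor $R(c)$ is cancelled, it is a product of reflections with the parameters $\alpha,\infty,\beta,\infty,\gamma$ in some order. It is primitive for generic data, and each application of (\ref{sys}) preserves it up to a factor. By Lemma \ref{ker}(a), its factors are determined by the order of their parameters. So the result does not depend on the order in which the faces are computed. Finally, every exchange takes Darboux matrices to Darboux matrices, and hence takes solutions of (\ref{chain}) to solutions.
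\end{proof}

In case (v), system (\ref{sys}) expresses $(p_{01},q_{01},f_{01},g)$ rationally in terms of $(q,p_{10},q_{10},p_{11},f,g_{10})$, with $\bn(p_{01})\propto\pi_b^\infty(c)$. Initial values can therefore be prescribed on a staircase, as for the systems in \cite{KMX}.

\subsubsection{First integrals and a seven point scalar equation}

Choose affine coordinates $(u,y)$ in the plane of the pencil so that the base points are $(0,1)$, $(1,0)$ and the points at infinity of the two axes. The conics become
\begin{equation}\label{con}
uy=k\,(u+y-1),
\end{equation}
where $k=k(\alpha)$ is a M\"obius function that takes the values $0,1,\infty$ at the special points. We label the base points so that $k(\infty)\neq0,\infty$. For non-special $\alpha(n)$ and $\beta(m)$, choose square roots
$$\xi_n^2=k(\alpha(n)),\qquad\eta_m^2=k(\beta(m)),\qquad\zeta^2=k(\infty),$$
and put
$$\Gamma(w';\xi,\eta)=\frac{\xi w-\eta w'}{\eta w-\xi w'} .$$

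\begin{theorem}\label{th3}
For a generic solution of (\ref{sys}), the relations
$$\frac{w_{10}}{w}=\frac{\zeta\,u(a)}{\xi_n\,u(c)},\qquad \frac{w_{01}}{w}=\frac{\zeta\,u(b)}{\eta_m\,u(c)}$$
define a potential $w$, which satisfies
\begin{multline}\label{toda}
\Gamma(w_{10};\xi_n,\zeta)\ \Gamma(w_{01};\zeta,\eta_m)\ \Gamma(w_{-1,1};\eta_m,\xi_{n-1})\\
\times\Gamma(w_{-1,0};\xi_{n-1},\zeta)\ \Gamma(w_{0,-1};\zeta,\eta_{m-1})\ \Gamma(w_{1,-1};\eta_{m-1},\xi_n)=1 .
\end{multline}
\end{theorem}

\begin{proof}
Place the vertex $(n,m)$ at the point $(n,m,n+m)\in\Z^3$. Let the three directions of $\Z^3$ carry the parameters $\alpha,\beta,\infty$. The matrices (\ref{pair}) then correspond to paths of two edges. Exchanging the factors in $R(a)R(c)$ and $R(b)R(c)$ assigns a point to every edge of the quadrilateral surface with vertices $|n_3-n_1-n_2|\le1$.

This assignment is unambiguous, because $\pi_{b_{10}}^\infty(c_{10})$ and $\pi_{a_{01}}^\infty(c_{01})$ are both the kernel vector at $\infty$ of the inverse of $R(b_{10})R(c_{10})R(a)$. Relation (\ref{FI}) holds by construction on the faces parallel to the third direction. On the other faces it holds by the first equation of (\ref{sys}) and its counterpart with the two directions interchanged. The surface is a plane tiled by rhombi, six of which meet at each point $(n,m,n+m)$.

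Consider one face, with points $a,\tilde a$ on the conic $k=\xi^2$ and $b,\tilde b$ on the conic $k=\eta^2$. They lie on a line $y=\gamma u+\gamma_0$, where $\gamma\neq0$ by genericity. Write $u_a=u(a)$ and $h=u+y-1$. On this line,
\begin{equation}\label{res}
uy-\xi^2h=\gamma(u-u_a)(u-u_{\tilde a}),\qquad uy-\eta^2h=\gamma(u-u_b)(u-u_{\tilde b}).
\end{equation}
Setting $u=0$ gives $u_au_{\tilde a}/\xi^2=u_bu_{\tilde b}/\eta^2$. The surface is simply connected, so there is a function $w$ on its vertices such that $u=\sqrt k\,ww'$ on every edge $ww'$. Its restriction to the points $(n,m,n+m)$ is the stated potential.

Evaluate the second identity in (\ref{res}) at $a$ and the first at $b$, and divide. We get
$$\frac{h(a)}{h(b)}=\frac{u_a-u_{\tilde b}}{u_b-u_{\tilde a}} .$$
Let $w$ be the corner common to the edges $a$ and $b$, and let $w'$ be the opposite corner. Then $u_{\tilde b}/u_a=\eta w'/(\xi w)$ and $u_{\tilde a}/u_b=\xi w'/(\eta w)$. Since $y=kh/u$ by (\ref{con}), we obtain
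$$\frac{y(a)/\xi}{y(b)/\eta}=\frac\xi\eta\cdot\frac{1-u_{\tilde b}/u_a}{1-u_{\tilde a}/u_b}=\Gamma(w';\xi,\eta).$$
Around the point $(n,m,n+m)$, the six edges have directions $e_1,e_3,e_2,-e_1,-e_3,-e_2$ in cyclic order. Multiply the last identity over the six faces between consecutive edges. The left sides cancel, and the result is (\ref{toda}).
\end{proof}

\noindent{\bf Remark.} For constant $\xi$ and $\eta$, reverse the $m$ direction and take $\log w$ as the dependent variable. Then (\ref{toda}) becomes equation (I) in Adler's list \cite{A00}, with parameters $-\zeta/\xi$, $-\eta/\zeta$ and $-\xi/\eta$. The equations found in \cite{KMX} include the members (A), (D), (E) and (H) of that list. The method of combining three-leg forms around a vertex is taken from \cite{A01,BS}, and the use of potentials for Yang--Baxter maps goes back to \cite{PTV}.

\section{Dihedral reduction group: Degenerate orbit}\label{deg}

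In case (iv), the choice $S=(p+q,\ i(p-q),\ 1)$ turns (\ref{L}) into the operator of \cite[Section 6]{KMX}. The other component $S_3=-1$ is its image under $\sigma_1$. Theorem \ref{th1} therefore describes all Darboux transformations of this operator.

Up to a factor, the Darboux matrix found in \cite{KMX} is
$$M=\tfrac12s+ft+\tfrac12X\big(p+q_{10},\ i(p-q_{10}),\ 1\big)\in\cC_2 .$$
Its roots are $\infty$ and
$$\alpha=-\frac{f^2+1-p^2-q_{10}^2}{f-pq_{10}} .$$
The expansion at $\lambda=0$ used in the proof of Lemma \ref{ker} shows that its kernel vector at $\infty$ is $c=(1,-i,-2p)$. This is a base point only if $p\equiv\pm1$. Otherwise $M\propto R(a)R(c)$, so the matrix of \cite{KMX} is a product of two elementary ones.

The non-trivial branch of the difference system in \cite{KMX} has the first integrals $\alpha(n)$ and $\beta(m)$, so it is system (\ref{sys}). The scalar reductions given there correspond to the special values $\infty$ and $\pm2$ of these integrals. Theorem \ref{th3}, with $\zeta=1$, gives a scalar equation for all non-special values $\alpha(n)\neq\beta(m)$.

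\section{Concluding remarks}

For the dihedral reduction group, every rational Darboux transformation is generated by the reflections $R(a)$ and the point symmetries. The same reflections give the scheme (v), so all five Lax-Darboux schemes of NLS type are now constructed.

Theorem \ref{th1} does not cover the cyclic cases (i)--(iii). Its intermediate operators have meromorphic coefficients, and we have not studied their regularity or real forms. The bound $2d$ is sharp for operators of NLS type, but we do not know whether the bound $3d$ is sharp for operators with more poles.

\begin{thebibliography}{99}
\bibitem{Ath} V.E. Adler, PhD thesis, as cited in \cite{KMX}.
\bibitem{A00} V.E. Adler, On the structure of the B\"acklund transformations for the relativistic lattices, J. Nonlinear Math. Phys. 7 (2000) 34--56.
\bibitem{A01} V.E. Adler, Discrete equations on planar graphs, J. Phys. A 34 (2001) 10453.
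\bibitem{ABS} V.E. Adler, A.I. Bobenko, Yu.B. Suris, Geometry of Yang--Baxter maps: pencils of conics and quadrirational mappings, arXiv:math/0307009.
\bibitem{AY} V.E. Adler, R.I. Yamilov, Explicit auto-transformations of integrable chains, J. Phys. A 27 (1994) 477.
\bibitem{BMX} G. Berkeley, A.V. Mikhailov, P. Xenitidis, Darboux transformations with tetrahedral reduction group and related integrable systems, arXiv:1603.03289.
\bibitem{BS} A.I. Bobenko, Yu.B. Suris, Integrable systems on quad-graphs, Int. Math. Res. Not. (2002) 573--611.
\bibitem{Bury} R.T. Bury, Automorphic Lie algebras, corresponding integrable systems and their soliton solutions, PhD thesis, University of Leeds, 2010.
\bibitem{BM} R.T. Bury, A.V. Mikhailov, Automorphic Lie algebras and corresponding integrable systems, arXiv:2010.11316.
\bibitem{DFG} N. Donaldson, D. Fox, O. Goertsches, Generators for rational loop groups and geometric applications, arXiv:0803.0029.
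\bibitem{KMX} S. Konstantinou-Rizos, A.V. Mikhailov, P. Xenitidis, Reduction groups and related integrable difference systems of NLS type, arXiv:1503.06406.
\bibitem{LSS} Z. Li, J. Schicho, H.-P. Schr\"ocker, Factorization of motion polynomials, arXiv:1502.07600.
\bibitem{LSS2} Z. Li, H.-P. Schr\"ocker, J. Siegele, A geometric algorithm for the factorization of spinor polynomials, arXiv:2310.19325.
\bibitem{Mik} A.V. Mikhailov, The reduction problem and the inverse scattering method, Physica D 3 (1981) 73--117.
\bibitem{MPW} A.V. Mikhailov, G. Papamikos, J.P. Wang, Darboux transformation with dihedral reduction group, arXiv:1402.5660.
\bibitem{MS} F. Musso, A. Shabat, Elementary Darboux transformations and factorization, arXiv:nlin/0502006.
\bibitem{PTV} V.G. Papageorgiou, A.G. Tongas, A.P. Veselov, Yang--Baxter maps and symmetries of integrable equations on quad-graphs, J. Math. Phys. 47 (2006) 083502.
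\bibitem{PW} E. Peroni, J.P. Wang, Darboux transformations and related non-Abelian integrable differential-difference systems of the derivative nonlinear Schr\"odinger type, Physica D 489 (2026) 135119.
\bibitem{Serre} J.-P. Serre, Trees, Springer, 1980.
\bibitem{Skr} T. Skrypnyk, Deformations of loop algebras and integrable systems: hierarchies of integrable equations, J. Math. Phys. 45 (2004) 4578.
\bibitem{Uhl} K. Uhlenbeck, Harmonic maps into Lie groups (classical solutions of the chiral model), J. Differential Geom. 30 (1989) 1--50.
\bibitem{Yam} R. Yamilov, Symmetries as integrability criteria for differential difference equations, J. Phys. A 39 (2006) R541.
\end{thebibliography}

\end{document}
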